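\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DD}{\EuScript D}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sg}{\mathrm{sg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\stMod}[1]{#1\mbox{-}\underline{\mathrm{Mod}}}
\newcommand{\stmod}[1]{#1\mbox{-}\underline{\mathrm{mod}}}

\begin{document}

\title{Singular Equivalence of Morita Type with Level\\ from an Adjunction Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem that a standard derived equivalence induces a singular equivalence of Morita type with level. A single adjunction formula for $\Ext^1$ yields both the one-sided projectivity of the bimodules and the description of their tensor products. The level can be any integer which is at least the length of the tilting complex.
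\end{abstract}

\section{Introduction}

Let $k$ be a commutative ring and let $A$ be a $k$-algebra. We write $\DD(A)$ for the derived category of all left $A$-modules and $\stMod{A}$ for the category of these modules modulo the maps which factor through a projective module. The finitely presented modules form a full subcategory $\stmod{A}$ of the latter. The enveloping algebra $A\otimes_kA^{\op}$ is denoted by $A^e$.

A stable equivalence of Morita type in the sense of Brou\'e \cite{Bro} is a pair of bimodules $({}_AM_B,{}_BN_A)$, projective on each side, whose tensor products agree with $A$ and $B$ up to projective bimodules. Rickard \cite{Ric} obtained such a pair from a derived equivalence of self-injective algebras. Wang \cite{Wan} replaced $A$ and $B$ in the definition by their $r$-th bimodule syzygies and called the result a singular equivalence of Morita type with level $r$. The main theorem of that paper \cite[Theorem 2.3]{Wan} says that every derived equivalence of standard type induces one, with no assumption of self-injectivity.

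Wang's proof puts a two-sided tilting complex and its inverse into a normal form taken from \cite{Zim}, with one term projective on each side and all other terms projective bimodules. It then examines the terms of the total complex of their tensor product, splits off the part in negative degrees, and recognises the rest as a truncated resolution of $A$. The same normal form appears in the later criteria, over a field, of Dalezios \cite{Dal}, Chen, Liu and Wang \cite{CLW} and Qin \cite{Qin}. The proof of \cite[Theorem 3.1]{Qin} also goes through the total complex.

In this paper we identify $M\otimes_BN$ by its functor $\Ext^1$ instead. Suitable shifts $F$ and $G$ of the two derived equivalences satisfy $GF\cong[r]$, and on $\Ext^1$ the functors $M\otimes_B-$ and $N\otimes_A-$ behave as left adjoints of $F$ and $G$ (Lemma \ref{lem-adj}). One application of this formula shows that $M$ is projective over $A$. Two applications give
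$$\Ext^1_{A^e}(M\otimes_BN,Z)\cong\Hom(N,FZ[1])\cong\Hom(A,GFZ[1])\cong\Ext^{r+1}_{A^e}(A,Z),$$
and the theorem follows because $\Ext^1(U,-)$ determines a module $U$ in the stable category. The normal form, the analysis of the total complex and the splitting are not needed, and neither is the hypothesis of infinite global dimension made in \cite{Wan}.

The tools are known ones. The bimodules are the same syzygies as in \cite{Wan}. Syzygies of complexes and dimension shifting for them are treated by Avramov and Iyengar \cite{AI} and by Wei \cite{Wei}. Shifting a derived equivalence to a non-negative functor in order to pass to stable categories is an idea used by Hu and Pan \cite{HP}. The fact that $\Ext^1(U,-)$ determines $U$ is due to Hilton and Rees \cite{HR}, and we include its short proof. Our contribution is to reduce the theorem to the adjunction formula.

Section 2 contains the theorem and its proof. Section 3, which is not used in the proof, shows by examples that the bound on the level cannot be lowered in general.

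We use the basic properties of derived tensor products of bimodules, for which see \cite{Ric} and \cite{Zim}. All algebras are projective as $k$-modules, $k$ acts centrally on bimodules, and $\otimes$ means $\otimes_k$. Complexes are indexed homologically, so that $W[1]_i=W_{i-1}$. We write $\DD_{\geq0}(A)$ for the full subcategory of complexes without homology in negative degrees.

\section{Singular equivalence of Morita type with level}

\begin{defn}[\cite{Wan}]
Let $r\geq0$. A pair of bimodules $({}_AM_B,{}_BN_A)$ defines a \emph{singular equivalence of Morita type with level $r$} if
\begin{enumerate}
\item the four modules ${}_AM$, $M_B$, ${}_BN$ and $N_A$ are projective;
\item $M\otimes_BN\cong\Omega^r_{A^e}(A)$ in $\stMod{A^e}$ and $N\otimes_AM\cong\Omega^r_{B^e}(B)$ in $\stMod{B^e}$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem-standard}
We recall what ``standard type'' means. By Rickard's theorem \cite[Sections 3 and 4]{Ric}, if $A$ and $B$ are derived equivalent and projective over $k$, then there are bounded complexes of bimodules ${}_AX_B$ and ${}_BY_A$ with
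\begin{equation}\label{eq-inv}
X\otimes^{\LL}_BY\cong A \ \mbox{ in }\DD(A^e),\qquad Y\otimes^{\LL}_AX\cong B\ \mbox{ in }\DD(B^e).
\end{equation}
The equivalence $X\otimes_B^{\LL}-$ defined by such a pair is said to be of standard type. Both ${}_AX$ and ${}_BY$ are isomorphic in the derived category to bounded complexes of finitely generated projective modules. Such a representative $T$ of ${}_AX$ is the associated tilting complex. If $T$ is concentrated in degrees $a,\dots,b$, we say that it has length $b-a$.

By (\ref{eq-inv}) and associativity, $X\otimes^{\LL}_B-$ and $Y\otimes^{\LL}_A-$ are quasi-inverse equivalences between $\DD(B\otimes C^{\op})$ and $\DD(A\otimes C^{\op})$ for any algebra $C$. In particular there is a natural isomorphism
\begin{equation}\label{eq-move}
\Hom_{\DD(A\otimes C^{\op})}(X\otimes^{\LL}_BL,W)\cong\Hom_{\DD(B\otimes C^{\op})}(L,Y\otimes^{\LL}_AW).
\end{equation}
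\end{rem}

The following is \cite[Theorem 2.3]{Wan}, with the level made explicit and without the condition on global dimension.

\begin{thm}\label{thm-main}
Let $k$ be a commutative ring and let $A$ and $B$ be derived equivalent $k$-algebras which are projective as $k$-modules. Let $X\otimes^{\LL}_B-$ be an equivalence of standard type, with inverse $Y\otimes_A^{\LL}-$ and with a tilting complex of length $\ell$. Then for every $r\geq\ell$ there are a syzygy $M$ of $X$ and a syzygy $N$ of $Y$ such that $(M,N)$ defines a singular equivalence of Morita type with level $r$.

If moreover $A$ and $B$ are Noetherian and finitely generated as $k$-modules, then $M$ and $N$ can be chosen finitely generated on each side, and the isomorphisms hold in $\stmod{A^e}$ and $\stmod{B^e}$.
\end{thm}

Let us first define the bimodules. Suppose that $T$ lies in degrees $a,\dots,b$, where $b-a=\ell$. By (\ref{eq-move}) we have $H_i(Y)\cong\Hom_{\DD(A)}(T[i],A)$, which vanishes unless $-b\leq i\leq-a$. Put $m:=r+a\geq b$ and $n:=-a$. Then $m+n=r$ and
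\begin{equation}\label{eq-window}
H_i(X)=0\ \mbox{ unless }-n\leq i\leq m,\qquad H_i(Y)=0\ \mbox{ unless }-m\leq i\leq n.
\end{equation}
Choose projective bimodule resolutions $P$ of $X$ and $Q$ of $Y$, zero in sufficiently low degrees, and set
\begin{align*}
M&:=\Coker(P_{m+1}\rightarrow P_m), & F&:=Y[m]\otimes^{\LL}_A-,\\
N&:=\Coker(Q_{n+1}\rightarrow Q_n), & G&:=X[n]\otimes^{\LL}_B-.
\end{align*}
Thus $M$ is an $m$-th syzygy of $X$ and $N$ is an $n$-th syzygy of $Y$. By (\ref{eq-inv}) we have $GF\cong[r]$. By (\ref{eq-window}) the complexes $Y[m]$ and $X[n]$ lie in $\DD_{\geq0}$, so $F$ and $G$ preserve $\DD_{\geq0}$.

Conditions (\ref{eq-inv}) and (\ref{eq-window}) have two symmetries. We may exchange $(A,X,m)$ with $(B,Y,n)$. We may also pass to the opposite algebras, viewing $X$ as a complex of $B^{\op}$-$A^{\op}$-bimodules. The first of the next two lemmas depends only on these conditions, so it holds in all its symmetric forms.

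\begin{lemma}\label{lem-adj}
Let $C$ be an algebra and let $L$ be a $B$-$C$-bimodule which is projective on each side. There is an isomorphism, natural in $W\in\DD_{\geq0}(A\otimes C^{\op})$,
$$\Hom_{\DD(A\otimes C^{\op})}(M\otimes_BL,W[1])\cong\Hom_{\DD(B\otimes C^{\op})}(L,FW[1]).$$
\end{lemma}

\begin{proof}
Let $K$ be the subcomplex of $P$ formed by the terms of degree less than $m$. As $P$ has no homology above degree $m$, the quotient $P/K$ is a resolution of $M[m]$. Since ${}_BL$ is projective, we get a distinguished triangle
$$K\otimes_BL\rightarrow X\otimes^{\LL}_BL\rightarrow(M\otimes_BL)[m]\rightarrow(K\otimes_BL)[1].$$
Since $L_C$ is projective, $K\otimes_BL$ is a bounded complex of projective $A$-$C$-bimodules in degrees less than $m$. So it has no nonzero morphism to $W[m]$ or to $W[m+1]$. Applying $\Hom(-,W[m+1])$ to the triangle and then using (\ref{eq-move}), we obtain
$$\Hom(M\otimes_BL,W[1])\cong\Hom(X\otimes^{\LL}_BL,W[m+1])\cong\Hom(L,FW[1]).\qedhere$$
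\end{proof}

\begin{lemma}[Hilton--Rees \cite{HR}]\label{lem-HR}
Let $U$ and $V$ be modules over a ring $R$. If the functors $\Ext^1_R(U,-)$ and $\Ext^1_R(V,-)$ are isomorphic, then $U\cong V$ in $\stMod{R}$.
\end{lemma}

\begin{proof}
We recall the standard argument (cf.\ \cite{Mar}). Let $\varphi:\Ext^1_R(U,-)\rightarrow\Ext^1_R(V,-)$ be an isomorphism, and let $\varepsilon$ be the class of an exact sequence $0\rightarrow U'\rightarrow E\rightarrow U\rightarrow0$ with $E$ projective. As $\varepsilon$ maps to zero in $\Ext^1_R(U,E)$, the class $\varphi(\varepsilon)$ maps to zero in $\Ext^1_R(V,E)$. Hence $\varphi(\varepsilon)=f^*\varepsilon$ for some $f:V\rightarrow U$. Every class in $\Ext^1_R(U,Z)$ is a push-out of $\varepsilon$, so $\varphi=f^*$. Likewise $\varphi^{-1}=g^*$ for some $g:U\rightarrow V$. Then $(1-fg)^*\varepsilon=0$, so $1-fg$ factors through $E$. By symmetry $1-gf$ also factors through a projective module.
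\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For an $A$-module $Z$, Lemma \ref{lem-adj} with $C=k$ and $L=B$ gives
$$\Ext^1_A(M,Z)\cong\Hom_{\DD(B)}(B,FZ[1])=H_{-1}(FZ)=0.$$
So ${}_AM$ is projective. By the two symmetries, so are $M_B$, ${}_BN$ and $N_A$.

Now let $Z$ be an $A$-$A$-bimodule and take $C=A$. We apply Lemma \ref{lem-adj} to $M$ with $L=N$ and $W=Z$, and then its symmetric form to $N$ with $L=A$ and $W=FZ$. This gives isomorphisms, natural in $Z$,
\begin{align*}
\Ext^1_{A^e}(M\otimes_BN,Z)&\cong\Hom_{\DD(B\otimes A^{\op})}(N,FZ[1])\\
&\cong\Hom_{\DD(A^e)}(A,GFZ[1])\\
&\cong\Ext^{r+1}_{A^e}(A,Z)\cong\Ext^1_{A^e}(\Omega^r_{A^e}(A),Z).
\end{align*}
By Lemma \ref{lem-HR}, $M\otimes_BN\cong\Omega^r_{A^e}(A)$ in $\stMod{A^e}$. By symmetry, $N\otimes_AM\cong\Omega^r_{B^e}(B)$ in $\stMod{B^e}$.

Finally, suppose that $A$ and $B$ are Noetherian and finitely generated over $k$. Each of $A\otimes B^{\op}$, $B\otimes A^{\op}$, $A^e$ and $B^e$ is a finitely generated module over either tensor factor, and so is Noetherian. The homology of $X$ and $Y$ is finitely generated (Remark \ref{rem-standard}). We may therefore take $P$, $Q$ and the bimodule resolutions of $A$ and $B$ with finitely generated terms. All the bimodules in the statement are then finitely presented, and finitely generated on each side.
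\end{proof}

\begin{rem}
The pair $(M,N)$ is induced by the given equivalence in the same sense as in \cite{Wan}: the map $X\rightarrow M[m]$ has cone $K[1]$, a bounded complex of projective bimodules, and similarly for $Y\rightarrow N[n]$. For finite dimensional algebras over a field it follows that $M\otimes_B-$ and $X[-m]\otimes^{\LL}_B-$ give isomorphic functors between the singular categories (cf.\ \cite[Lemma 4.1]{CLW}).

The level of this pair is $m+n$. The proof in \cite{Wan} records it as $m+n+1$, although the exact sequence displayed there also gives $m+n$. This does not affect the theorem stated there.
\end{rem}

\section{Examples}

We show that the bound $r\geq\ell$ cannot be improved in general. Let $k$ be a field, let $\ell\geq1$ and put $s:=\ell+2$. Let $A$ be the path algebra of the linearly oriented quiver of type $\mathbb{A}_s$. Its indecomposable projective modules form a chain $E_1\supset\cdots\supset E_s$, with simple tops $S_1,\dots,S_s$. Here $S_s=E_s$, and $E_1$ is injective with socle $S_s$. Consider
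$$T:=S_2\oplus S_3[1]\oplus\cdots\oplus S_s[\ell]\oplus E_1[\ell].$$
Its minimal projective resolution lies in degrees $0,\dots,\ell$, and its summands generate all the simple modules. Apart from scalar endomorphisms, the only nonzero $\Hom$ and $\Ext$ spaces between $S_2,\dots,S_s,E_1$ are the one-dimensional spaces $\Ext^1_A(S_i,S_{i+1})$ and $\Hom_A(S_s,E_1)$. Hence $T$ is a tilting complex of length $\ell$. The algebra $B:=\mathrm{End}_{\DD(A)}(T)^{\op}$ is the radical square zero algebra of the linearly oriented quiver of type $\mathbb{A}_s$, and has global dimension $\ell+1$.

Suppose that some pair $(M,N)$ defines a singular equivalence of Morita type with level $r$ between $A$ and $B$. We argue as in the comparison of finitistic dimensions in \cite[Section 4]{Wan}. For a $B$-module $Z$, the syzygy $\Omega^r_B(Z)$ is stably isomorphic to $N\otimes_A(M\otimes_BZ)$. This has projective dimension at most $1$, because $A$ is hereditary and $N$ is projective on each side. So $\ell+1\leq r+1$, that is, $r\geq\ell$.

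The same argument, applied to modules $Z$ of finite projective dimension, works for $A\times k[x]/(x^2)$ and $B\times k[x]/(x^2)$, whose finitistic dimensions are $1$ and $\ell+1$. So the bound is also attained by algebras of infinite global dimension.

\end{document}
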